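\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}{-3ex}{-1mm}{\normalfont\large\bfseries}}
\renewcommand\subsubsection{\@startsection{subsubsection}{3}{\z@}{-3ex}{-1mm}{\normalfont\bfseries}}
\makeatother
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\nm}{\mathfrak n_-}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\oM}{\widetilde{\mathcal M}}
\newcommand{\ex}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
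\newcommand{\inn}{{\rm in}}
\newcommand{\out}{{\rm out}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\fac}{fac}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\aug}{aug}

\title{\bf Verma modules and generalized preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every symmetrizable Kac-Moody algebra and every symmetrizer, we realize
the Verma modules, their duals and the integrable irreducible highest weight
modules by constructible functions on varieties of locally free modules over
the generalized preprojective algebra. The usual convolution of such functions
does not satisfy the Serre relations. We correct it by an exponential factor.
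\end{abstract}

\section{Introduction}

Let $\g=\mathfrak n\oplus\h\oplus\nm$ be the Kac-Moody algebra of a generalized
Cartan matrix $C$ with symmetrizer $D$. For symmetric $C$, Lusztig
\cite{Lu1,Lu2} realized $U(\nm)$ as a convolution algebra of constructible
functions on the varieties of nilpotent modules over a preprojective algebra,
and Nakajima \cite{Na} obtained the integrable modules $L(\la)$ from framed
versions of these varieties. Geiss, Leclerc and Schr\"oer \cite{GLS1} then
found raising operators, given by integrals over submodules of injective
modules, which turn Lusztig's algebra into the Verma module $M(\la)$.

The same authors later attached a generalized preprojective algebra $\Pi$ to any
pair $(C,D)$ \cite{GLS2}, and recovered the crystal of $U(\nm)$ from the maximal
components of certain varieties of $\Pi$-modules \cite{GLS3}. However, the
convolution algebra of $\Pi$ violates the Serre relations in general, so the
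construction of \cite{GLS1} does not carry over. Shi \cite{Sh} has shown that in
many cases this algebra belongs to a different Cartan matrix. Fei \cite{Fe} has
shown that the Serre relations can fail even at a general point of a maximal
component, which disproves the support conjecture of \cite{GLS3}. Fei also
proved that the quotient by the Serre relations is $U(\nm)$. Replacing $\Pi$ by
a species over $\C((t))$ and Euler characteristics by traces of monodromy, he
constructed $U(\nm)$ with a basis compatible with all $L(\la)$.

Hoskins, Jackson and Vernet \cite{HJV} have obtained the crystal of $L(\la)$
from framed $\Pi$-modules, and ask whether the representation itself can be
constructed, in Borel-Moore homology. Representations in symmetrizable type are
available from other geometries, such as quivers with automorphism \cite{LWX} or
with potential \cite{VV}. To our knowledge, no action of $\g$ has been
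constructed on the varieties of locally free $\Pi$-modules beyond the classical
case.

In this paper we prove the theorems of \cite{GLS1} for all pairs $(C,D)$. The
new ingredient is a phase. We lift a $\Pi$-module to a representation for the
doubled symmetrizer $2D$. A flag of submodules need not lift with it, and the
symplectic form turns the obstruction into a number $w$. We integrate a formal
exponential of $w$ over the variety of flags, instead of the constant $1$. This
defines an algebra of functions $\M$. When $D$ is the identity the phase can be
taken to be zero, and $\M$ is Lusztig's algebra.

We first show that restricting $\M$ to the submodules of an injective module
$q_\la$ gives $L(\la)$ (Theorem~\ref{thL}). This answers the analogue for
constructible functions of the question of \cite{HJV}. We deduce our main
result: $\M$ is isomorphic to $U(\nm)$, with no quotient taken, and explicit
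raising operators make it into $M(\la)$ for every $\la\in\h^*$
(Theorem~\ref{thV}). The action of $\g$ is in fact defined on the whole ambient
space of functions. Finally we describe $M(\la)^*$, and show that the generic
evaluations on the maximal components form a basis of it which is compatible
with $L(\la)$ (Theorem~\ref{thD}). Thus the construction of a semicanonical
basis proposed in \cite{GLS3} works once the phase is inserted. We have not
compared this basis with that of \cite{Fe}, nor studied its dependence on $D$.

The shape of our operators is taken from \cite{GLS1}. The passage from $D$ to
$2D$ is related to work of Hausel, Letellier and Rodriguez Villegas \cite{HLR},
who use a Fourier transform to compare counts of preprojective modules over a
ring $R$ and of quiver representations over $R[t]/(t^2)$. Our key
Lemma~\ref{lemii} uses the characters of a congruence subgroup, as in the
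representation theory of $GL_n$ over finite local rings \cite{Hi}. It reduces a
commutator to a Grassmannian, much as Zheng \cite{Zh} does by a Fourier
transform.

\section{Verma modules}

\subsection{}
Let $C=(c_{ij})_{i,j\in I}$ with $I$ finite, and let $D={\rm diag}(d_i)$, where
the $d_i$ are positive integers with $d_ic_{ij}=d_jc_{ji}$. We write $e_i,f_i$
for the Chevalley generators of $\g$, $h_i=[e_i,f_i]$, and $\alpha_i$ for the
simple roots, so that $\alpha_j(h_i)=c_{ij}$. For $\la\in\h^*$ put
$\la_i=\la(h_i)$. Set
\[
P_+=\{\la\in\h^*\mid \la_i\in\N \text{ for all } i\},\qquad
Q_+=\textstyle\bigoplus_i\N\alpha_i .
\]
The coordinates of $\beta\in Q_+$ are always denoted by $b_i$. We grade $U(\nm)$
by $\deg f_i=\alpha_i$.

\subsection{}\label{kac}
We use two standard results \cite[Theorem 9.11, Corollary 10.4]{Ka}. First, $\g$
is defined by the relations $[\h,\h]=0$, $[h,e_i]=\alpha_i(h)e_i$,
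$[h,f_i]=-\alpha_i(h)f_i$, $[e_i,f_j]=\delta_{ij}h_i$ and the Serre relations.
Second, if we identify $M(\la)$ with $U(\nm)$, then for $\la\in P_+$ its simple
quotient is
\[
L(\la)=U(\nm)\big/\textstyle\sum_i U(\nm)f_i^{\la_i+1}.
\]
In particular $U(\nm)_\beta\to L(\la)$ is injective when $b_i\le\la_i$ for all $i$.

\begin{lemma}\label{lemserre}
Let $\la\in\h^*$. Let $V=\bigoplus_{\beta\in Q_+}V_\beta$ be a vector space with
operators $E_i,F_i$ of degrees $-\alpha_i,\alpha_i$, such that $[E_i,F_j]$ acts
on $V_\beta$ by $\delta_{ij}(\la-\beta)(h_i)$. Suppose that for all $\beta$ and
$i$ we have $V_{\beta+n\alpha_i}=0$ for large $n$. Then these operators make $V$
a $\g$-module in which $V_\beta$ has weight $\la-\beta$.
\end{lemma}

\begin{proof}
Only the Serre relations need a proof. Let $i\ne j$. The spaces
$V'=\bigoplus_{n\in\Z}V_{\beta+n\alpha_i}$ and
$V''=\bigoplus_{n\in\Z}V_{\beta+\alpha_j+n\alpha_i}$ are
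$\mathfrak{sl}_2$-modules on which $E_i$ and $F_i$ are nilpotent. Hence so are
$\Hom(V',V'')$ and $\Hom(V'',V')$. In the first, $F_j$ is killed by $\ad E_i$
and has weight $-c_{ij}$, so $(\ad F_i)^{1-c_{ij}}F_j=0$. In the second, $E_j$
is killed by $\ad F_i$ and has weight $c_{ij}$, so $(\ad E_i)^{1-c_{ij}}E_j=0$.
\end{proof}

\section{Constructible functions with exponentials}

\subsection{}
We need an elementary version of the exponential functions of motivic
integration \cite{CL}. Let $\A$ be the group algebra of $(\C,+)$. It has a basis
of symbols $\ex(c)$, $c\in\C$, with $\ex(c)\ex(c')=\ex(c+c')$. It is a domain,
because $(\C,+)$ is torsion free.

Let $S$ be a complex variety. Write a map $f:S\to\A$ as
$f(s)=\sum_c[f](s,c)\,\ex(c)$. We call $f$ \emph{constructible} if $[f]$ is a
constructible function on $S\times\C$ in the usual sense. An example is
$\ex(w)$ for a regular function $w$. Sums and pullbacks of constructible maps
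are constructible. So are products, since
$[fg](s,c)=\sum_{c'}[f](s,c')[g](s,c-c')$ is an Euler integral in $c'$.

If $p:S'\to S$ is a surjective morphism and $f\circ p$ is constructible, then
$f$ is constructible by Chevalley's theorem. This covers the integrands below,
which are defined through auxiliary algebraic choices on which they do not
depend.

\subsection{}
Let $\Phi(c)=\int_S[f](s,c)\,d\chi$ be the ordinary integral with respect to the
Euler characteristic with compact support. The function $\Phi$ is constructible
on $\C$, so it has a constant value $\Phi_\infty$ outside a finite set. Define
\[
\int_{s\in S}f(s)=\sum_{c\in\C}\bigl(\Phi(c)-\Phi_\infty\bigr)\,\ex(c)\ \in\A .
\]
This integral is $\A$-linear and additive in $S$, and we have
\[
\int_{s\in S}1=\chi(S),\qquad \int_{s\in\C}\ex(s)=0 .
\]

Fubini's theorem holds: for a morphism $p:S\to S'$, the map
$s'\mapsto\int_{p^{-1}(s')}f$ is constructible and has the same integral as $f$.
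Indeed, if $\varphi$ is constructible on $S\times\C$, then its generic value on
$\{s\}\times\C$ is a constructible function of $s$. Therefore $f\mapsto[f]$
identifies the constructible maps $S\to\A$ with the constructible functions on
$S\times\C$ modulo those independent of $c$. On this quotient, integration along
the fibres is induced by the ordinary pushforward along $p\times{\rm id}$, which
is functorial.

Finally, if $\C^*$ acts on $S$ and $f$ is invariant, then
$\int_Sf=\int_{S^{\C^*}}f$. This follows from the usual localization formula,
applied to each $\Phi(c)$.

\section{Generalized preprojective algebras}

\subsection{}
We recall the algebra $\Pi$ of \cite{GLS2}. Take the quiver with vertex set $I$
and $\gcd(|c_{ij}|,|c_{ji}|)$ arrows from $j$ to $i$ for all $i\neq j$. An arrow
$a:a'\to a''$ has an opposite arrow $\bar a$. An orientation of the underlying
graph gives signs $\sigma(a)=-\sigma(\bar a)=\pm1$. Put
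$k_a=\gcd(d_{a'},d_{a''})$, $m_a=d_{a''}/k_a$ and
\[
R_i=\C[\ep_i]/(\ep_i^{d_i}),\qquad R_a=R_{\bar a}=\C[z]/(z^{k_a}).
\]
If $i$ is an endpoint of $a$, we embed $R_a$ in $R_i$ by
$z\mapsto\ep_i^{d_i/k_a}$. Then $R_i$ is free over $R_a$. These rings are local
and self-injective, so free submodules are always direct summands.

A \emph{representation} $x$ consists of $R_i$-modules $x_i$ and $R_a$-linear
maps $x_a:x_{a'}\to x_{a''}$. It is \emph{locally free} of rank $\beta$ if
$x_i\cong R_i^{b_i}$ for all $i$. Let $\Rep(x)$ be the vector space of all
families $v=(v_a)$ of $R_a$-linear maps $x_{a'}\to x_{a''}$. For a fixed vertex
$i$ put
\[
\tilde x_i=\bigoplus_{a''=i}R_i\otimes_{R_a}x_{a'} .
\]
If $x$ is locally free of rank $\beta$, this $R_i$-module is free of rank
$-\sum_{j\ne i}c_{ij}b_j$. For $v\in\Rep(x)$ define $v_\inn:\tilde x_i\to x_i$
and $v_\out:x_i\to\tilde x_i$ by their $a$-components
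\[
r\otimes u\mapsto\sigma(a)\,r\,v_a(u),\qquad
u\mapsto\sum_{l=0}^{m_a-1}\ep_i^{\,l}\otimes v_{\bar a}(\ep_i^{m_a-1-l}u).
\]
Giving the maps $v_a$ for the arrows incident with $i$ is equivalent to giving
the two $R_i$-linear maps $v_\inn$ and $v_\out$. The $\Pi$-modules are the
representations with $x_\inn x_\out=0$ at every vertex \cite[\S5]{GLS2}.

Let $s_i$ be the one-dimensional module at $i$, and let $r_i$ be the locally
free module of rank $\alpha_i$. A finite-dimensional module is \emph{nilpotent}
if its composition factors are among the $s_i$. Let $\Pi_\beta$ be the variety
of nilpotent $\Pi$-modules with $x_i=R_i^{b_i}$.

\subsection{}
For an endomorphism $\xi$ of a free $R_i$-module of finite rank, let
$\tau_i(\xi)$ be the coefficient of $\ep_i^{d_i-1}$ in its trace. The form
$\tau_i(\xi\eta)$ is symmetric and nondegenerate. Define $\tau_a$ in the same
way over $R_a$, using $z^{k_a-1}$. For a locally free $\Pi$-module $x$ and
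$v\in\Rep(x)$ put
\[
\pair{x,v}=\frac12\sum_a\sigma(a)\,\tau_a(x_av_{\bar a}).
\]

\begin{lemma}\label{lempair}
{\rm(i)} If $v$ is supported on the arrows incident with $i$, then
$\pair{x,v}=\frac12\tau_i(x_\inn v_\out-v_\inn x_\out)$.

{\rm(ii)} For $\xi\in\prod_i\End_{R_i}(x_i)$ put
$[\xi,x]_a=\xi_{a''}x_a-x_a\xi_{a'}$. Then $\pair{x,[\xi,x]}=0$.

{\rm(iii)} If $v$ preserves a locally free submodule $y$ of $x$, then
$\pair{x,v}=\pair{y,v|_y}+\pair{x/y,v|_{x/y}}$.
\end{lemma}

\begin{proof}
For $a''=i$ and $\eta\in\End_{R_a}(x_i)$ we have
\begin{equation}\label{trace}
\tau_a(\eta)=\tau_i\Bigl(\sum_{l=0}^{m_a-1}\ep_i^{m_a-1-l}\,\eta\,\ep_i^{\,l}\Bigr).
\end{equation}
Indeed, if $(u_n)$ is an $R_i$-basis of $x_i$, both sides are the sum over $n$
and $l$ of the coefficient of $z^{k_a-1}\ep_i^lu_n$ in $\eta(\ep_i^lu_n)$.
Applying (\ref{trace}) to $x_av_{\bar a}$ and to $v_ax_{\bar a}$ gives (i).
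Cyclicity of the trace and (\ref{trace}) give
\[
\pair{x,[\xi,x]}=-\sum_a\sigma(a)\tau_a(x_ax_{\bar a}\xi_{a''})
=-\sum_i\tau_i(x_\inn x_\out\xi_i)=0,
\]
which is (ii). Part (iii) is the additivity of the trace on block triangular
matrices.
\end{proof}

\subsection{}
Let $\hat R_i=\C[\ep_i]/(\ep_i^{2d_i})$ and $\hat R_a=\C[z]/(z^{2k_a})$ be the
rings attached to $2D$. In each of them write $t=\ep_i^{d_i}=z^{k_a}$, so that
$t^2=0$. A \emph{lift} of a locally free $\Pi$-module $x$ is a locally free
representation $X$ over these rings, with an identification $X/tX=x$. We do
\emph{not} require $X_\inn X_\out=0$. Lifts are denoted by capital letters and
their reductions by the corresponding small letters, except that the lift of
$r_i$ is written $\hat r_i$.

Lifts exist, since maps between free modules lift. Multiplication by $t$
identifies $x_i$ with $tX_i$. Thus each $v\in\Rep(x)$ defines a lift $X+tv$, and
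every lift on the same modules $X_i$ has this form for a unique $v$. Let
$\hat\Pi_\beta$ be the variety of representations on the modules
$\hat R_i^{b_i}$ whose reduction lies in $\Pi_\beta$.

\begin{definition}
Let $\oM_\beta$ be the space of constructible maps $f:\hat\Pi_\beta\to\A$ which
are constant on isomorphism classes and satisfy
\begin{equation}\label{rule}
f(X+tv)=\ex(\pair{x,v})\,f(X),\qquad(v\in\Rep(x)).
\end{equation}
Put $\oM=\bigoplus_\beta\oM_\beta$.
\end{definition}

Up to a factor $\ex(c)$, the value $f(X)$ therefore depends only on the
$\Pi$-module $x$.

\subsection{}
Let $X$ be a lift of $x$, and let $y$ be a locally free submodule of $x$. An
\emph{adjustment} of $X$ along $y$ is a pair $(v,Y)$, where $v\in\Rep(x)$ and
$Y$ is a locally free subrepresentation of $X-tv$ with reduction $y$. To obtain
one, lift bases of the $x_i$ adapted to the $y_i$, and lift each $x_a$ to a
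block triangular matrix. For $f,g\in\oM$ define
\begin{equation}\label{star}
(f*g)(X)=\int_y\ex(\pair{x,v})\,f\bigl((X-tv)/Y\bigr)\,g(Y).
\end{equation}
Here $y$ runs over the locally free submodules of $x$, and $(v,Y)$ is any
adjustment along $y$.

\begin{lemma}\label{lemstar}
The integrand does not depend on the adjustment, and $*$ is an associative
product on $\oM$.
\end{lemma}

\begin{proof}
First keep the modules $Y_i$ fixed. Then $v$ can only be changed to $v+v'$ with
$v'$ preserving $y$. By (\ref{rule}), the three factors are multiplied by
$\ex(\pair{x,v'})$, $\ex(-\pair{x/y,v'|_{x/y}})$ and $\ex(-\pair{y,v'|_y})$.
The product of these is $1$ by Lemma~\ref{lempair}(iii).

Any other choice of modules is of the form $(1+t\xi_i)Y_i$. The map $1+t\xi$ is
an isomorphism from $X-tv$ to $X-t(v-[\xi,x])$. Hence $(v-[\xi,x],(1+t\xi)Y)$ is
an adjustment, and it gives the same integrand by Lemma~\ref{lempair}(ii).

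If $(v,Y)$ adjusts $X$, then $(v+v',Y)$ adjusts $X+tv'$ for any $v'\in\Rep(x)$.
So $f*g$ satisfies (\ref{rule}). Finally, a chain $y'\subset y$ of locally free
submodules lifts to a chain $Y'\subset Y\subset X-tv$ for some $v$. By Fubini,
both products of three functions $f,g,g'$ take at $X$ the value
\[
\int_{y'\subset y}\ex(\pair{x,v})\,f((X-tv)/Y)\,g(Y/Y')\,g'(Y').\qedhere
\]
\end{proof}

The varieties $\hat\Pi_0$ and $\hat\Pi_{\alpha_i}$ are points. Let $\one_0$ and
$\one_i$ be the functions with value $1$ on them. Then $\one_0$ is the unit of
$\oM$.

\begin{definition}
Let $\M$ be the $\C$-subalgebra of $(\oM,*)$ generated by the $\one_i$ $(i\in I)$.
\end{definition}

Iterating (\ref{star}) gives
\begin{equation}\label{flags}
(\one_{i_1}*\cdots*\one_{i_n})(X)=\int_{\mathfrak f\in\mathcal F}\ex(w_X(\mathfrak f)).
\end{equation}
Here $\mathcal F$ is the variety of flags $x=x^0\supset\cdots\supset x^n=0$ with
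$x^{l-1}/x^l\cong r_{i_l}$, and $w_X(\mathfrak f)=\pair{x,v}$ for any $v$ such
that $\mathfrak f$ lifts to $X-tv$.

If $D$ is the identity, we may always use $X=x\otimes\C[t]/(t^2)$ and $v=0$.
Then $\M$ is Lusztig's algebra, and the operators below become those of
\cite{GLS1}.

\subsection{}\label{ext}
Passing to a larger module requires no adjustment. Let $x\subset y$ be nilpotent
locally free modules with $y/x\cong r_i$, and let $X$ be a lift of $x$. Add a
summand $\hat R_i$ to $X_i$ and lift the outgoing maps on this summand. This
gives a lift $X^y$ of $y$ containing $X$. Up to isomorphism, two such lifts
differ by $tv$ with $v|_x=0$. Since $\Rep(r_i)=0$, Lemma~\ref{lempair}(iii)
gives $\pair{y,v}=0$. Hence $f(X^y)$ is well defined for $f\in\oM$.

Any $v\in\Rep(x)$ extends to some $v'\in\Rep(y)$, and the same lemma gives
$\pair{y,v'}=\pair{x,v}$. Therefore
\begin{equation}\label{rule2}
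f((X+tv)^y)=\ex(\pair{x,v})\,f(X^y).
\end{equation}

\subsection{}\label{model}
Let $q_i$ be the injective hull of $s_i$, and for $\la\in P_+$ put
$q_\la=\bigoplus_iq_i^{\oplus\la_i}$. Let $\Pi^\la_\beta\subset\Pi_\beta$ be the
set of modules which embed in $q_\la$. It is the open subset defined by
$\dim\Hom_\Pi(s_i,x)\le\la_i$ for all $i$. In particular
$\Pi^\la_\beta=\Pi_\beta$ if $b_i\le\la_i$ for all $i$.

Let $\G(i,x)$ be the variety of submodules $y\subset x$ with $x/y\cong r_i$.
Given an embedding $x\subset q_\la$, let $\G(x,\la,i)$ be the variety of modules
$y$ with $x\subset y\subset q_\la$ and $y/x\cong r_i$. We now describe both in
terms of linear algebra over $R_i$.

Let $x\in\Pi_\beta^\la$ and $i\in I$. Put $W=R_i^{\la_i}$ and
$T=\tilde x_i\oplus W$, and let $\pi:T\to\tilde x_i$ be the projection. A
\emph{framing} is an $R_i$-linear map $\rho:x_i\to W$ such that
$\iota=(x_\out,\rho):x_i\to T$ is injective. Given a framing, put
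\[
\phi=\iota\,x_\inn\,\pi\in\End_{R_i}(T).
\]
Call a free submodule $p\subset T$ \emph{admissible} if
$\im\phi\subset p\subset\ker\phi$. For such $p$, let $x[p]$ be the
representation obtained from $x$ by placing $p$ at the vertex $i$, with incoming
map $\phi|_{\tilde x_i}$ and outgoing map $\pi|_p$. We identify $x$ with
$x[\iota x_i]$ through $\iota$.

\begin{lemma}\label{lemmodel}
Framings exist. Fix a framing and an embedding $x\subset q_\la$. There is an
isomorphism of posets $y\mapsto p$ from the locally free submodules
$y\subset q_\la$ with $y_j=x_j$ for all $j\ne i$ onto the admissible submodules
of $T$. It sends $x$ to $\iota x_i$. Moreover there are isomorphisms
$y\cong x[p]$, compatible with inclusions and equal to the identity for $y=x$.
\end{lemma}

\begin{proof}
Write $u=q_\la$. The largest submodule of $u$ supported at $i$ is $\ker u_\out$.
It is injective over $R_i$ and its socle has dimension $\la_i$, so we may
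identify it with $W$.

Next, $\im u_\out=\ker u_\inn$. Indeed, let $\omega\in\ker u_\inn$. Add a free
generator to $u_i$ and let the outgoing map send it to $\omega$. The result is a
$\Pi$-module containing $u$. A retraction onto $u$ maps the new generator to a
preimage of $\omega$ under $u_\out$.

Choose an $R_i$-linear retraction $\rho:u_i\to W$. Then $(u_\out,\rho)$ is an
isomorphism $u_i\to\ker u_\inn\oplus W$, so $\rho|_{x_i}$ is a framing. The
submodules $y$ in question are given by the free modules $y_i$ with
\[
u_\inn(\tilde x_i)\subset y_i\subset u_\out^{-1}(\tilde x_i).
\]
Our isomorphism takes the two outer terms to $\im\phi$ and to
$\ker x_\inn\oplus W=\ker\phi$. This proves the lemma for this framing.

Let $\rho'$ be another framing. Both $\rho$ and $\rho'$ embed $\ker x_\out$ in
the injective module $W$. By uniqueness of injective hulls, $\rho'=g\rho$ on
$\ker x_\out$ for some automorphism $g$ of $W$. By injectivity,
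$\rho'=g\rho+\gamma x_\out$ for some $\gamma:\tilde x_i\to W$. The automorphism
$(\omega,w)\mapsto(\omega,gw+\gamma\omega)$ of $T$ preserves $\pi$ and carries
$(\iota,\phi)$ to $(\iota',\phi')$. So the lemma holds for $\rho'$ too.
\end{proof}

All these modules $y$ are nilpotent, because $y/(x\cap y)$ is supported at $i$.
The existence of a framing also shows that
\begin{equation}\label{bound}
b_i\le\rk T=\la_i-\sum_{j\ne i}c_{ij}b_j\qquad\text{whenever }\Pi^\la_\beta\ne\emptyset .
\end{equation}

\section{Geometric realization of integrable irreducible $\g$-modules}

\subsection{}
Let $\la\in P_+$. Define $\oM^\la=\bigoplus_\beta\oM^\la_\beta$ in the same way
as $\oM$, using only the lifts of modules in $\Pi^\la_\beta$. Let
$\M^\la\subset\oM^\la$ be the image of $\M$ under restriction. For
$f\in\oM^\la$ put
\begin{align}
(E_if)(X)&=\int_{y\in\G(x,\la,i)}f(X^y),\label{actE}\\
(F_if)(X)&=\int_{y\in\G(i,x)}\ex(\pair{x,v})\,f(Y),\label{actF}
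\end{align}
where $(v,Y)$ is an adjustment of $X$ along $y$.

By Lemma~\ref{lemmodel}, the integral (\ref{actE}) can be computed from any
framing $\rho$, so it does not depend on the embedding $x\subset q_\la$. It is
constructible in $(X,\rho)$ by Fubini, hence constructible in $X$. By
(\ref{rule2}) we get $E_if\in\oM^\la$. Formula (\ref{actF}) also makes sense on
$\oM$, where it is left multiplication by $\one_i$, and it commutes with
restriction.

\begin{theorem}\label{thL}
There is a representation of $\g$ on $\oM^\la$ in which $e_i$ and $f_i$ act by
$E_i$ and $F_i$, and $\oM^\la_\beta$ has weight $\la-\beta$. The subspace
$\M^\la$ is a submodule isomorphic to $L(\la)$.
\end{theorem}

\subsection{}
We compute the commutators $[E_i,F_j]$ in three lemmas.

\subsubsection{}
For distinct vertices, the argument of \cite{GLS1} only needs a comparison of
phases.

\begin{lemma}\label{lemij}
If $i\ne j$ then $E_iF_j=F_jE_i$.
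\end{lemma}

\begin{proof}
Fix a lift $X$ of $x\subset q_\la$. By Fubini, $(E_iF_jf)(X)$ is an integral
over the pairs $(u,y)$ of submodules of $q_\la$ with $u/x\cong r_i$ and
$u/y\cong r_j$. Likewise $(F_jE_if)(X)$ is an integral over the pairs $(k,y)$
with $x/k\cong r_j$ and $y/k\cong r_i$. The rules $k=x\cap y$ and $u=x+y$
identify these two varieties.

Let $(v,K)$ adjust $X$ along $k$, and put $Y=K^y$. The second integrand is
$\ex(\pair{x,v})f(Y)$. The amalgamated sum $U'$ of $X-tv$ and $Y$ over $K$ is a
lift of $u$. Extend $v$ to $v'\in\Rep(u)$. Then $U'+tv'$ contains $X$, so it can
serve as $X^u$, and $(v',Y)$ adjusts it along $y$. The first integrand is thus
$\ex(\pair{u,v'})f(Y)$. We saw in \ref{ext} that $\pair{u,v'}=\pair{x,v}$.
\end{proof}

\subsubsection{}
For $i=j$ the two varieties of pairs no longer match, even away from $y=x$,
because $\ker\phi$ and $\im\phi$ need not be free. We first treat a situation in
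which there is no $\phi$.

Let $\hat T$ be a free $\hat R_i$-module of rank $n$, and let
$\Gr=\bigsqcup_b\Gr_b$ be the variety of its free submodules, graded by rank.
For a constructible map $\psi:\Gr\to\A$ and $P\in\Gr_b$ put
\[
(\mathsf E\psi)(P)=\int_{P'\in\Gr_{b+1},\ P'\supset P}\psi(P'),\qquad
(\mathsf F\psi)(P)=\int_{P'\in\Gr_{b-1},\ P'\subset P}\psi(P').
\]

\begin{lemma}\label{lemgr}
For $P\in\Gr_b$ we have $([\mathsf E,\mathsf F]\psi)(P)=(n-2b)\,\psi(P)$.
\end{lemma}

\begin{proof}
Call a free submodule of rank one a line. Let $N$ be a submodule of
$\hat R_i^m$, and consider the variety of lines containing $N$. If $N=0$, it is
a bundle of affine spaces over $\mathbb P^{m-1}$ and has Euler characteristic
$m$. If $N$ is not cyclic, it is empty. If $N$ is cyclic and nonzero, choose a
basis with $N=\hat R_i\ep_i^su_1$. The lines containing $N$ are then generated
by the vectors $u_1+\sum_{l>1}\zeta_lu_l$ with $\ep_i^s\zeta_l=0$, and they form
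an affine space. So for $N\ne0$ the Euler characteristic depends only on the
isomorphism class of $N$, and not on $m$.

By Fubini,
\[
([\mathsf E,\mathsf F]\psi)(P)=\int_{P'\in\Gr_b}
\bigl(\chi(\mathcal U_{P'})-\chi(\mathcal V_{P'})\bigr)\psi(P').
\]
Here $\mathcal U_{P'}\subset\Gr_{b+1}$ consists of the modules containing
$P+P'$, and $\mathcal V_{P'}\subset\Gr_{b-1}$ of those contained in $P\cap P'$.
Put $N=(P+P')/P\cong P'/(P\cap P')$. Then $\mathcal U_{P'}$ is the variety of
lines of $\hat T/P$ containing $N$. By duality, $\mathcal V_{P'}$ is the variety
of lines of $\Hom(P',\hat R_i)$ containing $\Hom(N,\hat R_i)$, a module
isomorphic to $N$. The two Euler characteristics therefore agree if $P'\ne P$.
For $P'=P$ they are $n-b$ and $b$.
\end{proof}

\subsubsection{}
The rule (\ref{rule}) allows us to reduce the general case to this one.

\begin{lemma}\label{lemii}
For $f\in\oM^\la_\beta$ we have $[E_i,F_i]f=(\la-\beta)(h_i)\,f$.
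\end{lemma}

\begin{proof}
Fix a lift $X$ of $x\in\Pi^\la_\beta$ and a framing $\rho$, and keep the
notation of \ref{model}. Put
\[
\tilde X_i=\bigoplus_{a''=i}\hat R_i\otimes_{\hat R_a}X_{a'},\qquad
\hat T=\tilde X_i\oplus\hat R_i^{\la_i},
\]
and let $\hat\pi:\hat T\to\tilde X_i$ be the projection. Then $\hat T/t\hat T=T$.
We call $P\in\Gr$ admissible if its reduction $p\subset T$ is admissible.

\medskip
(a) Say that $\psi:\Gr\to\A$ is a \emph{$\phi$-eigenfunction} if
\[
\psi((1+t\xi)P)=\ex(\tau_i(\phi\xi))\,\psi(P),\qquad(\xi\in\End_{R_i}(T),\ P\in\Gr).
\]
The operators $\mathsf E$ and $\mathsf F$ are $\A$-linear and commute with
$GL(\hat T)$, so they preserve $\phi$-eigenfunctions.

A $\phi$-eigenfunction vanishes at every $P$ which is not admissible. Indeed,
the orthogonal of $\{\xi\mid\xi p\subset p\}$ for the trace form is
$\{\eta\mid\im\eta\subset p\subset\ker\eta\}$. So if $p$ is not admissible,
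there is a $\xi$ with $\xi p\subset p$ and $c=\tau_i(\phi\xi)\ne0$. Then
$(1+t\xi)P=P$, whence $(\ex(c)-1)\psi(P)=0$. As $\A$ is a domain, $\psi(P)=0$.

\medskip
(b) For a lift $Y$ of a module $y$, write $Y_\inn Y_\out=t\mu$ at the vertex $i$,
with $\mu\in\End_{R_i}(y_i)$. Put $\kappa(Y)=\frac12\tau_i(\mu)$. If $v$ is
supported on the arrows incident with $i$, then
$\kappa(Y+tv)=\kappa(Y)+\frac12\tau_i(y_\inn v_\out+v_\inn y_\out)$. Together
with Lemma~\ref{lempair}(i), this gives
\begin{equation}\label{kappa1}
\kappa(Y+tv)+\pair{y,v}=\kappa(Y)+\tau_i(y_\inn v_\out).
\end{equation}
If $Y'\subset Y$ is locally free and $Y/Y'$ is supported at $i$, then $Y_\inn$
takes values in the direct summand $Y'_i$. Hence
\begin{equation}\label{kappa2}
\kappa(Y')=\kappa(Y).
\end{equation}

\medskip
(c) Let $P$ be admissible, and let $B:\tilde X_i\to P$ be an $\hat R_i$-linear
lift of $\phi|_{\tilde x_i}:\tilde x_i\to p$. Let $X[P,B]$ be obtained from $X$
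by placing $P$ at $i$, with incoming map $B$ and outgoing map $\hat\pi|_P$. It
is a lift of $x[p]$. For $g\in\oM^\la$ define
\[
g^\sharp(P)=\ex\bigl(\kappa(X[P,B])\bigr)\,g(X[P,B]),
\]
and put $g^\sharp(P)=0$ if $P$ is not admissible. A change of $B$ adds to
$X[P,B]$ a term $tv$ with $v_\out=0$. So $g^\sharp(P)$ does not depend on $B$,
by (\ref{rule}) and (\ref{kappa1}).

We claim that $g^\sharp$ is a $\phi$-eigenfunction. Let $P$ be admissible. The
map $1+t\xi$ identifies $X[P,B]+tv$ with $X[(1+t\xi)P,(1+t\xi)B]$, where $v$ is
supported on the arrows incident with $i$, $v_\inn=0$ and $v_\out=\pi\xi|_p$. By
(\ref{rule}) and (\ref{kappa1}),
\[
g^\sharp((1+t\xi)P)=\ex\bigl(\tau_i(\phi\pi\xi|_p)\bigr)\,g^\sharp(P).
\]
Now $\phi\pi=\phi$, and $\phi\xi$ takes values in the direct summand $p$. So the
exponent is $\tau_i(\phi\xi)$, which proves the claim.

\medskip
(d) We show that
\begin{equation}\label{inter}
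(E_ig)^\sharp=\mathsf E\,g^\sharp,\qquad(F_ig)^\sharp=\mathsf F\,g^\sharp .
\end{equation}
By (a) and (c), all four maps vanish outside the admissible locus. Let $P$ be
admissible, and put $Y=X[P,B]$ and $y=x[p]$. Only admissible $P'$ contribute to
$(\mathsf Eg^\sharp)(P)$ and $(\mathsf Fg^\sharp)(P)$. By Lemma~\ref{lemmodel},
the map $P'\mapsto x[p']$ sends them onto $\G(y,\la,i)$ in the first case and
onto $\G(i,y)$ in the second. Its fibres are affine spaces, since they consist
of the lifts of a line in $T/p$ or in the dual of $p$. It therefore suffices to
compare integrands.

If $P'\supset P$, then $X[P',B]$ is a lift of $x[p']$ containing $Y$. By
(\ref{kappa2}),
\[
g^\sharp(P')=\ex(\kappa(Y))\,g(Y^{x[p']}).
\]
If $P'\subset P$, choose a lift $B':\tilde X_i\to P'$ of $\phi|_{\tilde x_i}$
and put $Y'=X[P',B']$. Then $Y'\subset X[P,B']=Y-tv$ with $v_\out=0$, so
$(v,Y')$ is an adjustment of $Y$. By (\ref{kappa2}) and (\ref{kappa1}) we have
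$\kappa(Y')=\kappa(Y-tv)=\kappa(Y)+\pair{y,v}$. Therefore
\[
g^\sharp(P')=\ex(\kappa(Y))\,\ex(\pair{y,v})\,g(Y').
\]
These are the integrands of $(E_ig)(Y)$ and $(F_ig)(Y)$ multiplied by
$\ex(\kappa(Y))$. This proves (\ref{inter}).

\medskip
(e) Lift $\rho$ to $\hat\rho:X_i\to\hat R_i^{\la_i}$. The map
$\hat\iota=(X_\out,\hat\rho)$ is a split injection, because its reduction is
one. Hence $X\cong X[P,B]$ for $P=\hat\iota X_i$ and $B=\hat\iota X_\inn$. By
(\ref{inter}) and Lemma~\ref{lemgr},
\[
([E_i,F_i]f)^\sharp(P)=(\rk T-2b_i)\,f^\sharp(P).
\]
We have $\rk T-2b_i=(\la-\beta)(h_i)$ by (\ref{bound}). Dividing by
$\ex(\kappa(X))$ gives the result.
\end{proof}

\subsubsection{}
We can now prove Theorem~\ref{thL}. By Lemmas~\ref{lemij} and \ref{lemii} and
the bound (\ref{bound}), the space $\oM^\la$ satisfies the hypotheses of
Lemma~\ref{lemserre}. So it is a $\g$-module. The function $\one_0$ is a highest
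weight vector of weight $\la$. Since restriction commutes with the $F_i$, we
have $\M^\la=U(\nm)\one_0=U(\g)\one_0$. Moreover $F_i^{\la_i+1}\one_0=0$ in
$\oM^\la$, because $\Pi^\la_{(\la_i+1)\alpha_i}$ is empty. By \ref{kac},
$\M^\la$ is a nonzero quotient of $L(\la)$, hence isomorphic to it. \qed

\section{Geometric realization of Verma modules}

\subsection{}
Now let $\la\in\h^*$ be arbitrary.

\begin{proposition}\label{propE}
Let $f\in\oM_{\beta+\alpha_i}$, and let $X$ be a lift of $x\in\Pi_\beta$. Choose
$\nu\in P_+$ such that $x$ embeds in $q_\nu$. Then
\begin{equation}\label{actV}
(E^\la_if)(X)=\int_{y\in\G(x,\nu,i)}f(X^y)\ -\ (\nu_i-\la_i)\,f(X\oplus\hat r_i)
\end{equation}
is independent of $\nu$, and $E_i^\la f$ belongs to $\oM_\beta$.
\end{proposition}

\begin{theorem}\label{thV}
Let $C$ be a symmetrizable generalized Cartan matrix, $D$ any symmetrizer, and
$\la\in\h^*$.

{\rm(i)} There is a representation of $\g$ on $\oM$ in which $e_i$ acts by
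$E^\la_i$, $f_i$ acts by $F_i$, and $\oM_\beta$ has weight $\la-\beta$.

{\rm(ii)} The map $f_i\mapsto\one_i$ extends to an isomorphism of algebras
$U(\nm)\to(\M,*)$.

{\rm(iii)} The subspace $\M$ is a submodule isomorphic to the Verma module
$M(\la)$. For $\la\in P_+$, the restriction $\M\to\M^\la$ is the projection
$M(\la)\to L(\la)$.
\end{theorem}

In \cite{GLS1} the raising operators are derived from the known isomorphism
$\M\cong U(\nm)$ and the comultiplication. Here that isomorphism has to be
proved, so we argue directly.

\subsection{}
We prove Proposition~\ref{propE}. By Lemma~\ref{lemmodel}, the integral in
(\ref{actV}) equals
\[
J(\nu_i)=\int_pf(X^{x[p]}),
\]
where $p$ runs over the admissible submodules of $T=\tilde x_i\oplus R_i^{\nu_i}$
of rank $b_i+1$ which contain $\iota x_i$. It depends on $\nu$ only through
$\nu_i$, and $\nu_i$ can be any integer $\ge\dim\Hom_\Pi(s_i,x)$.

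To compute $J(\nu_i+1)$, replace $T$ by $T\oplus R_i$ and the framing $\rho$ by
$(\rho,0)$. Let $\C^*$ scale the new summand. This action preserves $\pi$,
commutes with $\phi$ and fixes $\iota x_i$ pointwise. It thus induces
isomorphisms between the modules $x[p]$ which are the identity on $x$, and so
the integrand is invariant.

A fixed point $p$ is the direct sum of $p\cap T$ and $p\cap R_i$, and both
summands are free. As $p$ contains $\iota x_i$, either $p\subset T$ or
$p=\iota x_i\oplus R_i$. In the second case $x[p]=x\oplus r_i$. Localization gives
\[
J(\nu_i+1)=J(\nu_i)+f(X\oplus\hat r_i),
\]
so (\ref{actV}) is independent of $\nu$.

Finally, choose $\nu$ with $\Pi_\beta^\nu=\Pi_\beta$. The first term of
(\ref{actV}) is then (\ref{actE}) and lies in $\oM_\beta$. The second term lies
in $\oM_\beta$ by (\ref{rule2}). \qed

\subsection{}
We prove Theorem~\ref{thV}. The commutation relations with $\h$ follow from the
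grading. Consider one of the remaining relations of \ref{kac}, and apply the
difference of its two sides to a fixed $f\in\oM_\beta$. By (\ref{actV}), the
result is a polynomial in $(\la_i)_{i\in I}$ with coefficients in $\oM$.

Only finitely many degrees $\gamma$ occur in this computation. If $\la\in P_+$
and all $\la_i$ are large, then $\Pi^\la_\gamma=\Pi_\gamma$ for these $\gamma$.
We may then take $\nu=\la$, so that the operators are those of
Theorem~\ref{thL}. The polynomial therefore vanishes on a Zariski dense subset
of $\C^I$, and so it is zero. This proves (i).

Since $F_i$ is left multiplication by $\one_i$, the map $u\mapsto u\cdot\one_0$
is a surjective homomorphism of graded algebras $U(\nm)\to\M$. Given $\beta$,
choose $\nu\in P_+$ with $\nu_i\ge b_i$ for all $i$. The composite
$U(\nm)_\beta\to\M\to\M^\nu\cong L(\nu)$ is injective by \ref{kac}. This proves
(ii).

Thus $\M$ is generated by the highest weight vector $\one_0$ of weight $\la$,
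and is free over $U(\nm)$. Hence $\M\cong M(\la)$. For $\la\in P_+$, restriction
is $U(\nm)$-linear and preserves $\one_0$, so it is the projection onto
$L(\la)$. \qed

\section{Dual Verma modules}

\subsection{}
The graded dual $M(\la)^*$ is a $\g$-module through the anti-automorphism which
fixes $\h$ and exchanges $e_i$ with $f_i$. It contains $L(\la)$ as the
annihilator of the kernel of $M(\la)\to L(\la)$. By Theorem~\ref{thV} we may
identify $M(\la)^*$ with $\M^*=\bigoplus_\beta\M_\beta^*$.

A lift $X$ of $x\in\Pi_\beta$ defines $\delta_X\in\A\otimes\M^*_\beta$ by
$\delta_X(f)=f(X)$. Let $\aug:\A\to\C$ be the algebra map $\ex(c)\mapsto1$. By
(\ref{rule}), the number
\[
\delta_x(f)=\bar f(x)=\aug f(X)
\]
depends only on $x$. So $\bar f$ is an ordinary constructible function on
$\Pi_\beta$, and $\delta_x\in\M_\beta^*$. For the function $f$ in (\ref{flags})
we get
\[
\bar f(x)=\chi(\mathcal F)-\chi(w_X^{-1}(c))\qquad\text{for general }c\in\C .
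\]
Note that $\aug$ does not commute with integration.

\subsection{}
Consider the closure in $\Pi_\beta$ of the set of modules which have a
filtration with factors among the $r_i$. Its irreducible components have
dimension at most $\frac12\dim\Rep(x)$, where $x$ has rank $\beta$. Let
$\B_\beta$ be the set of components of this dimension, and put
$\B=\bigsqcup_\beta\B_\beta$. Write $\fac_ix$ and $\sub_ix$ for the largest
quotient and the largest submodule of $x$ supported at $i$. The dimension bound
and the following facts are proved in \cite[\S\S3--5]{GLS3}. They do not depend
on the support conjecture.

\begin{itemize}
\item[(B1)] We have $|\B_\beta|=\dim U(\nm)_\beta$.
\item[(B2)] For general $x$ in $Z\in\B$, the $R_i$-modules $\fac_ix$ and
$\sub_ix$ are free. Denote their ranks by $n_i(Z)$ and $n_i^*(Z)$.
\item[(B3)] There is a bijection $Z\mapsto Z'$ from
$\{Z\in\B_\beta\mid n_i(Z)=n\}$ onto
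$\{Z'\in\B_{\beta-n\alpha_i}\mid n_i(Z')=0\}$ such that, for general $x\in Z$,
the kernel of $x\to\fac_ix$ is isomorphic to a general point of $Z'$. The same
holds for $n_i^*$ and $x/\sub_ix$.
\end{itemize}

For $Z\in\B$, let $\delta_Z$ be the value of $\delta_x$ at a general point $x$
of $Z$.

\begin{theorem}\label{thD}
{\rm(i)} Let $\la\in\h^*$, and extend the action of $\g$ on $\M^*=M(\la)^*$
by $\A$-linearity. If $X$ lifts $x\in\Pi_\beta^\nu$, then $\delta_X$ has weight
$\la-\beta$, and
\[
e_i\,\delta_X=\int_{y\in\G(i,x)}\ex(\pair{x,v})\,\delta_Y,\qquad
f_i\,\delta_X=\int_{y\in\G(x,\nu,i)}\delta_{X^y}-(\nu_i-\la_i)\,\delta_{X\oplus\hat r_i},
\]
where $(v,Y)$ adjusts $X$ along $y$. Applying $\aug$ to the right-hand sides
gives $e_i\delta_x$ and $f_i\delta_x$.

{\rm(ii)} The $\delta_Z$ $(Z\in\B)$ form a basis of $M(\la)^*$. In particular,
$f\mapsto\bar f$ embeds $\M_\beta$ in the space of ordinary constructible
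functions on $\Pi_\beta$.

{\rm(iii)} Let $\la\in P_+$. The submodule $L(\la)\subset M(\la)^*$ contains
$\delta_x$ for every $x\in\Pi^\la_\beta$. Its weight space of weight $\la-\beta$
has as a basis the $\delta_Z$ with $Z\in\B_\beta$ and
$Z\cap\Pi_\beta^\la\ne\emptyset$.
\end{theorem}

\begin{proof}
Part (i) is the transpose of Theorem~\ref{thV}. For the rest we use Lusztig's
argument \cite{Lu2}, as adapted to $\Pi$ in \cite{GLS3}.

(ii) By (B1) and Theorem~\ref{thV}(ii), it suffices to show that the $\delta_Z$
$(Z\in\B_\beta)$ are linearly independent. This is clear for $\beta=0$, and we
argue by induction on $\beta$. Suppose that $\sum\gamma_Z\delta_Z=0$ is a
nontrivial relation in degree $\beta\neq0$. A general module in any $Z$ has some
$r_i$ as a quotient. So we can choose $i$ such that
$n=\max\{n_i(Z)\mid\gamma_Z\ne0\}$ is positive.

Let $g\in\M_{\beta-n\alpha_i}$, and let $x$ be general in $Z$. If $n_i(Z)<n$,
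then $x$ has no quotient $r_i^{\oplus n}$, so $\delta_Z(\one_i^{*n}*g)=0$. If
$n_i(Z)=n$, then the kernel $k$ of $x\to\fac_ix$ is the only submodule with
quotient $r_i^{\oplus n}$. Choose a lift $X$ which contains a lift $K$ of $k$.
Then
\[
(\one_i^{*n}*g)(X)=\one_i^{*n}(\hat r_i^{\oplus n})\,g(K)=n!\,g(K),
\]
so $\delta_Z(\one_i^{*n}*g)=n!\,\delta_{Z'}(g)$ by (B3). Hence
$\sum_{n_i(Z)=n}\gamma_Z\delta_{Z'}=0$, contrary to the induction hypothesis.

(iii) The first assertion holds because $\delta_x$ factors through $\M^\la$.
Let $(f_Z)$ be the basis of $\M$ dual to $(\delta_Z)$. A function
$g*\one_i^{*n}$ vanishes on the lifts of modules with no submodule
$r_i^{\oplus n}$. Therefore
\[
\M_{\beta-n\alpha_i}*\one_i^{*n}\ \subset\
{\rm span}\{f_Z\mid Z\in\B_\beta,\ n_i^*(Z)\ge n\}.
\]
The left side has dimension $|\B_{\beta-n\alpha_i}|$, since $U(\nm)$ is a
domain. The right side has the same dimension by (B3). So the two are equal.

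By \ref{kac}, the kernel of $\M_\beta\to\M^\la_\beta$ is then spanned by the
$f_Z$ with $n_i^*(Z)>\la_i$ for some $i$. For general $x\in Z$ we have
$n_i^*(Z)=\dim\Hom_\Pi(s_i,x)$. Hence these $Z$ are exactly the components which
miss the open set $\Pi^\la_\beta$. Taking annihilators gives (iii).
\end{proof}

\begin{example}
Take type $B_2$, with $c_{12}=-1$, $c_{21}=-2$ and $(d_1,d_2)=(2,1)$. Write
$\ep=\ep_1$, so that $t=\ep^2$ in $\hat R_1$. Let $a$ be the arrow $2\to1$, with
$\sigma(a)=1$. Consider the module $x$ with
\[
x_1=R_1u_1\oplus R_1u_2,\qquad x_2=\C w,\qquad
x_a(w)=\ep u_1,\qquad x_{\bar a}(u_2)=w,
\]
where $x_{\bar a}$ kills $u_1$, $\ep u_1$ and $\ep u_2$ (compare
\cite[\S8.2]{GLS3}). It has no flag of type $(1,1,2)$ or $(2,1,1)$. Its flags of
type $(1,2,1)$ are
\[
\mathfrak f_s=(x\supset\ell_s\oplus x_2\supset\ell_s\supset0),\qquad
\ell_s=R_1(u_1+s\ep u_2),\qquad(s\in\C).
\]
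For the usual convolution, the Serre element $f_1^2f_2-2f_1f_2f_1+f_2f_1^2$
therefore takes the value $-2\chi(\C)=-2$ at $x$.

Let $X$ be the lift given by the same formulas. Define $v$ by $v_a(w)=-su_2$ and
$v_{\bar a}(\ep u_1)=sw$, with $v_{\bar a}$ zero on $u_1,u_2,\ep u_2$. Then
$\mathfrak f_s$ lifts to $X-tv$, with last nonzero term
$\hat R_1(u_1+s\ep u_2)$. Hence
\[
w_X(\mathfrak f_s)=\tfrac12\bigl({\rm tr}(x_av_{\bar a})-{\rm tr}(x_{\bar a}v_a)\bigr)=s,
\qquad(\one_1*\one_2*\one_1)(X)=\int_{s\in\C}\ex(s)=0 .
\]
So the Serre element vanishes at $X$ for the product (\ref{star}).

Now let $y=\ell_0\oplus x_2$. It embeds in $q_\nu$ for $(\nu_1,\nu_2)=(1,0)$. At
the vertex $1$ we have $\ker\phi\cong\C\oplus R_1$, so $\G(y,\nu,1)$ is empty.
At the vertex $2$ we have $T=\C^2$ and $\phi=0$. So $\G(y,\nu,2)$ consists of
one module $y'$, in which $y'_a:\C^2\to R_1$ is bijective. Theorem~\ref{thD}
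gives, in $M(\la)^*$,
\[
f_1\,\delta_y=(\la_1-1)\,\delta_{y\oplus r_1},\qquad
f_2\,\delta_y=\delta_{y'}+\la_2\,\delta_{y\oplus r_2}.
\]
\end{example}

\begin{thebibliography}{GLS3}\small

\bibitem[CL]{CL} {\sc R. Cluckers, F. Loeser},
{\it Constructible exponential functions, motivic Fourier transform and transfer
principle}, Ann. of Math. {\bf 171} (2010), 1011--1065.

\bibitem[Fe]{Fe} {\sc J. Fei},
{\it Ramified convolution and monodromy bases for symmetrizable Kac-Moody
algebras}, arXiv:2610.29051.

\bibitem[GLS1]{GLS1} {\sc C. Geiss, B. Leclerc, J. Schr\"oer},
{\it Verma modules and preprojective algebras},
Nagoya Math. J. {\bf 182} (2006), 241--258; arXiv:math/0411113.

\bibitem[GLS2]{GLS2} {\sc C. Geiss, B. Leclerc, J. Schr\"oer},
{\it Quivers with relations for symmetrizable Cartan matrices I: Foundations},
Invent. Math. {\bf 209} (2017), 61--158.

\bibitem[GLS3]{GLS3} {\sc C. Geiss, B. Leclerc, J. Schr\"oer},
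{\it Quivers with relations for symmetrizable Cartan matrices IV: Crystal graphs
and semicanonical functions}, Selecta Math. {\bf 24} (2018), 3283--3348.

\bibitem[Hi]{Hi} {\sc G. Hill},
{\it Regular elements and regular characters of $GL_n(\mathcal O)$},
J. Algebra {\bf 174} (1995), 610--635.

\bibitem[HJV]{HJV} {\sc V. Hoskins, J. Jackson, T. Vernet},
{\it Nilpotent quiver varieties with multiplicities and symmetrisable crystals},
arXiv:2607.17301.

\bibitem[HLR]{HLR} {\sc T. Hausel, E. Letellier, F. Rodriguez Villegas},
{\it Locally free representations of quivers over commutative Frobenius
algebras}, arXiv:1810.01818.

\bibitem[Ka]{Ka} {\sc V. Kac},
{\it Infinite dimensional Lie algebras}, 3rd edition, Cambridge University
Press, 1990.

\bibitem[Lu1]{Lu1} {\sc G. Lusztig},
{\it Quivers, perverse sheaves, and quantized enveloping algebras},
J. Amer. Math. Soc. {\bf 4} (1991), 365--421.

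\bibitem[Lu2]{Lu2} {\sc G. Lusztig},
{\it Semicanonical bases arising from enveloping algebras},
Adv. Math. {\bf 151} (2000), 129--139.

\bibitem[LWX]{LWX} {\sc Y. Lan, Y. Wu, J. Xiao},
{\it Lusztig sheaves and integrable highest weight modules in the symmetrizable
case}, arXiv:2411.09188.

\bibitem[Na]{Na} {\sc H. Nakajima},
{\it Instantons on ALE spaces, quiver varieties, and Kac-Moody algebras},
Duke Math. J. {\bf 76} (1994), 365--416.

\bibitem[Sh]{Sh} {\sc F. Shi},
{\it Convolution algebras of generalized preprojective algebras and Kac-Moody
positive parts}, arXiv:2611.32575.

\bibitem[VV]{VV} {\sc M. Varagnolo, E. Vasserot},
{\it Non symmetric quantum loop groups and K-theory}, preprint, 2023.

\bibitem[Zh]{Zh} {\sc H. Zheng},
{\it Categorification of integrable representations of quantum groups},
Acta Math. Sin. (Engl. Ser.) {\bf 30} (2014), 899--932.

\end{thebibliography}
\end{document}
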